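\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\id}{\operatorname{id}}

\title{Intermediate algebras of crossed products without freeness}
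\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a countably infinite group. We show that every von Neumann algebra between $L(\Gamma)$ and $L^\infty(X)\rtimes\Gamma$ is a crossed product, for every probability measure preserving action $\Gamma\curvearrowright X$, if and only if all normal subgroups of $\Gamma$ are icc. The same condition governs finite type~I coefficient algebras, and intermediate $C^*$-algebras with a conditional expectation. For a mixing action, all intermediate von Neumann algebras are crossed products if and only if $\Gamma$ is icc. The proofs rest on a characterization of the groups whose regular character has no nontrivial invariant disintegration.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a countable group $\G$ acts on an operator algebra $B$ and leaves a subalgebra $A$ invariant. Each invariant algebra $A\subseteq B_0\subseteq B$ gives an algebra $B_0\rtimes\G$ between $A\rtimes\G$ and $B\rtimes\G$. We say that intermediate algebras of this form \emph{split}. For commutative coefficients, Suzuki \cite{Suz} proved that all intermediate algebras split when the action on $A$ is free (assuming the approximation property in the $C^*$-setting). Amrutam, Hirshberg and Seth \cite{AHS} found freeness conditions for noncommutative coefficients by passing to von Neumann algebras. Both arguments average over $A$, so neither applies in the basic case $A=\C$. In this paper we determine what replaces freeness in that case when the action preserves a trace.

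For a probability measure preserving (p.m.p.) action $\G\curvearrowright X$, the question is whether every von Neumann algebra
\[
L(\G)\subseteq P\subseteq L^\infty(X)\rtimes\G
\]
comes from a factor of $X$. Chifan and Das \cite{CD} proved this for compact ergodic actions of icc groups, and Jiang and Skalski \cite{JS} independently treated profinite actions. Amrutam, Glasner and Glasner \cite{AGG1} proved it for uniformly rigid actions of convergence groups and of certain lattices. Chifan and Flood \cite{CF} recently proved it for weakly compact actions of groups that are not inner amenable. They also gave a counterexample for the icc group $\Z_3\wr\mathbb F_2$, building on \cite{AGG2}. They describe the general problem as wide open, and ask which assumptions on the group and the action ensure splitting, suggesting triviality of the amenable radical. For related work on invariant subalgebras, see \cite{ADJS,AGHJ}.

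Our main theorem identifies the groups for which splitting always holds. The terminology is explained in Sections~\ref{sec:prelim} and~\ref{sec:rigidity}. The trivial group counts as icc.

\begin{theorem}\label{thm:main}
For a countably infinite group $\G$, the following are equivalent.
\begin{enumerate}
\item\label{m:icc} Every normal subgroup of $\G$ is icc. Equivalently, $\G$ has no nontrivial normal FC-subgroup.
\item\label{m:typeI} For every trace preserving action of $\G$ on a tracial type~I von Neumann algebra $B$ with separable predual, every von Neumann algebra $L(\G)\subseteq P\subseteq B\rtimes\G$ equals $(P\cap B)\rtimes\G$.
\item\label{m:free} The same holds for $B=L^\infty(X)$, for every free ergodic p.m.p.\ action $\G\curvearrowright X$.
\item\label{m:cstar} For every compact metrizable $\G$-space $X$ with an invariant probability measure of full support, every $C^*$-algebra $C^*_r(\G)\subseteq C\subseteq C(X)\rtimes_r\G$ which is the range of a conditional expectation equals $C(Y)\rtimes_r\G$ for a factor $Y$ of $X$.
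\item\label{m:irs} Every invariant random subgroup of $\G$ is almost surely icc.
\item\label{m:dis} Every invariant random positive definite function on $\G$ with mean $\delta_e$ is almost surely equal to $\delta_e$.
\end{enumerate}
\end{theorem}

Condition \eqref{m:icc} holds when the amenable radical is trivial, so the suggestion of \cite{CF} is confirmed. It also holds for all infinite simple groups and for many amenable groups, such as the finitary symmetric group and the Grigorchuk group. For amenable groups, neither spectral gap nor boundary arguments are available.

An arbitrary group $\G$ has a canonical amenable normal subgroup $R(\G)$, obtained by repeatedly factoring out normal FC-subgroups. Any failure of splitting takes place over this subgroup.

\begin{theorem}\label{thm:radical}
Let a countable group $\G$ act, preserving the trace, on a tracial type~I von Neumann algebra $B$ with separable predual. Then every von Neumann algebra $L(\G)\subseteq P\subseteq B\rtimes\G$ is generated by $L(\G)$ and $P\cap(B\rtimes R(\G))$.
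\end{theorem}

It follows that, for relatively measure preserving extensions, freeness in Suzuki's theorem can be weakened to the requirement that almost every stabilizer satisfy condition \eqref{m:icc} (Corollary~\ref{cor:relative}). For mixing actions we also obtain a complete answer for each individual action.

\begin{theorem}\label{thm:mixing}
Let $\G\curvearrowright(X,\mu)$ be a mixing p.m.p.\ action of a countably infinite group on a nonatomic probability space. Then all von Neumann algebras between $L(\G)$ and $L^\infty(X)\rtimes\G$ split if and only if $\G$ is icc.
\end{theorem}

The type~I assumption cannot be replaced by hyperfiniteness (Example~\ref{ex:flip}). The conditional expectation in \eqref{m:cstar} cannot be omitted either, in view of the non-split intermediate $C^*$-algebras constructed in \cite{AGG2} for groups that are not $C^*$-simple. We do not treat intermediate $C^*$-algebras without an expectation.

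The main work is the implication \eqref{m:icc}$\Rightarrow$\eqref{m:dis}. Invariant random positive definite functions were introduced in a paper of Alekseev and Brugger \cite{AB}, where \eqref{m:dis} is called \emph{disintegration rigidity}. Theorem~5.1 of the arXiv version of that paper asserts \eqref{m:dis} for all icc groups. That statement is too general (Remark~\ref{rem:AB}), and Theorem~\ref{thm:main} gives the exact range in which it holds. The equivalence of \eqref{m:icc} and \eqref{m:irs} is an analogue, for FC-groups, of the theorem of Bader, Duchesne and L\'ecureux \cite{BDL} that a group with a nontrivial amenable invariant random subgroup has a nontrivial amenable normal subgroup.

Here is the plan of the proof. We pair the conditional expectation onto $P$ with its image under the comultiplication, a map familiar from deformation/rigidity theory \cite{PV}. If $P$ does not split, this produces a nontrivial invariant random positive definite function $\varphi$ with mean $\delta_e$. The mean of $|\varphi|^2$ is a character, and we show that its averages are bounded by commuting probabilities. It remains to extract a normal FC-subgroup from this inequality. The conclusion is in the spirit of P.~M.~Neumann's theorem \cite{Neu}, but the commutation occurs only on random subsets of the group. We therefore pass to ultraproducts and study the projections of largest possible trace that are fixed by an infinite subgroup.

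Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rigidity} proves disintegration rigidity, and Section~\ref{sec:structure} deduces Theorems~\ref{thm:main} and~\ref{thm:radical}. Examples and consequences are in Section~\ref{sec:examples}, and mixing actions are treated in Section~\ref{sec:mixing}.

\section{Preliminaries}\label{sec:prelim}

The letter $\G$ always denotes a countable group, while $G$ may be uncountable. We write
\[
g^h=h^{-1}gh,\qquad [g,h]=g^{-1}g^h=(h^{-1})^gh,\qquad g^T=\{g^t:t\in T\}.
\]
The centralizer of $A\subseteq G$ is $C_G(A)$, and $\Prob(G)$ is the set of finitely supported probability measures on $G$.

\subsection{Normal FC-subgroups}
A group is an \emph{FC-group} if all its conjugacy classes are finite, and is \emph{icc} if all its conjugacy classes other than $\{e\}$ are infinite.

\begin{definition}
A group is \emph{normally icc} if all its normal subgroups are icc.
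\end{definition}

The elements of a group with finite conjugacy class form a characteristic FC-subgroup. Hence $\G$ is normally icc if and only if it has no nontrivial normal FC-subgroup.

For arbitrary $\G$, put $R_0=\{e\}$, let $R_{\alpha+1}/R_\alpha$ be generated by the normal FC-subgroups of $\G/R_\alpha$, and take unions at limit ordinals. We denote the last term by $R(\G)$. It is amenable, and $\G/R(\G)$ is normally icc.

We need a form of the condition that passes to ultraproducts. For $z\in G$ put $T(z)=z^G\cup(z^{-1})^G$, and consider the property
\begin{equation}\tag{$*$}\label{star}
z^{T(z)}\text{ is infinite for every }z\in G\setminus\{e\}.
\end{equation}
We use two facts about a compactly generated, totally disconnected, locally compact group $L$. First, the elements of $L$ with relatively compact conjugacy class form a closed subgroup. This is due to M\"oller \cite{Mol} and is based on work of Trofimov. Second, if all conjugacy classes of $L$ are relatively compact, then so is $[L,L]$ \cite[Theorem~3.20]{GM}.

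\begin{lemma}\label{lem:star}
A normally icc group $\G$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Suppose that $z\ne e$ and that $z^T$ is finite, where $T=T(z)$. Then $t^T$ is finite for each $t\in T$. Let $H=\langle T\rangle$, a nontrivial normal subgroup.

Fix $t\in T$, and make $t^H$ into a graph by joining $v$ to $v^s$ for $s\in T$. This graph is connected and locally finite, and $H$ acts on it transitively by automorphisms. The closure $L$ of the image of $H$ in the automorphism group is totally disconnected, locally compact and compactly generated. Elements of $T$ move every vertex by at most one. Hence the closure $K$ of the image of $T$ is compact, and it is conjugation invariant in $L$. The set $\bigcup_nK^n$ is dense in $L$ and consists of elements with relatively compact conjugacy class. By the two facts above, $[L,L]$ is relatively compact, so $t^{[H,H]}$ is finite.

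Since $T$ generates $H$, the set $h^{[H,H]}$ is finite for every $h\in H$. Thus $[H,H]$ is a normal FC-subgroup of $\G$, and so it is trivial. But then $H$ is a nontrivial abelian normal subgroup, a contradiction.
\end{proof}

\subsection{Characters and ultraproducts}
A \emph{character} of $G$ is a conjugation invariant positive definite function $\chi$ with $\chi(e)=1$. Its GNS construction gives a von Neumann algebra $M_\chi$ with a faithful normal trace $\tau$, generated by unitaries $u_g$ with $\tau(u_g)=\chi(g)$. For $x\in M_\chi$ we write $x^g=u_g^*xu_g$, and we let $r(x)$ be the right support projection of $x$. If $\|x\|\le1$, then
\begin{equation}\label{eq:support}
\tau(r(x))\ge\max\{|\tau(x)|,\|x\|_2^2\}.
\end{equation}
Weak limits and closed convex hulls are taken in $L^2(M_\chi)$. Every sequence in the unit ball of $M_\chi$ has a subsequence converging weakly to an element of that ball.

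For $m\in\Prob(G)$ put $u(m)=\sum_gm(g)u_g$. For a subgroup $D$, let $P_D$ be the largest projection with $u_dP_D=P_D$ for all $d\in D$. By the mean ergodic theorem, $P_D$ lies in the closed convex hull of $\{u_d:d\in D\}$, and
\begin{equation}\label{eq:PD}
\tau(P_D)=\inf_{m\in\Prob(D)}\|u(m)\|_2^2 .
\end{equation}

Fix a free ultrafilter $\omega$ on $\mathbb N$. The ultraproduct of pairs $(G_n,\chi_n)$ is the group $\prod_\omega G_n$ with the character $\chi((g_n)_n)=\lim_\omega\chi_n(g_n)$. Given $m\in\Prob(\prod_\omega G_n)$, a choice of representing sequences for the points of its support gives measures $m_n\in\Prob(G_n)$ with $\|u(m)\|_2=\lim_\omega\|u(m_n)\|_2$.

\subsection{Crossed products}
A tracial von Neumann algebra is one equipped with a faithful normal tracial state $\tau$. For an action $\alpha$ of $\G$ on $B$, we write $\lambda_g$ for the canonical unitaries of the crossed product and $\E$ for the canonical expectation onto $B$. The Fourier coefficients of $x$ are the elements $\E(x\lambda_g^*)$. A split intermediate algebra is invariant under $\E$. The group acts on the crossed product by $\operatorname{Ad}\lambda_g$, and a conditional expectation onto a subalgebra containing all the $\lambda_g$ is equivariant. We abbreviate ``unital completely positive'' to u.c.p.

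\section{Rigidity of the regular character}\label{sec:rigidity}

An \emph{invariant random positive definite function} on $\G$ is a random positive definite function $\varphi$, with $\varphi(e)=1$, whose law is invariant under conjugation \cite{AB}. We write $\Ex$ for the probabilistic expectation. The aim of this section is the following result.

\begin{theorem}\label{thm:rigidity}
Let $\G$ be normally icc, and let $\varphi$ be an invariant random positive definite function on $\G$ with $\Ex\varphi=\delta_e$. Then $\varphi=\delta_e$ almost surely.
\end{theorem}

\subsection{Commuting probabilities}
For $m,m'\in\Prob(G)$, choose $g,g'$ with law $m$ and $a,a'$ with law $m'$, all independently. Let $\kappa(m,m')$ be the probability that
\[
(g'g^{-1})^a=(g'g^{-1})^{a'} .
\]

\begin{definition}
A real-valued character $\chi$ of $G$ is \emph{admissible} if
\[
\tau\big(u(m)^*u(m')\big)\le\kappa(m,m')^{1/3}\qquad\text{for all }m,m'\in\Prob(G).
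\]
\end{definition}

\begin{lemma}\label{lem:admissible}
If $\varphi$ is an invariant random positive definite function on $\G$ with $\Ex\varphi=\delta_e$, then $\chi=\Ex|\varphi|^2$ is an admissible character.
\end{lemma}

\begin{proof}
The function $\chi$ is a nonnegative character. Fix a value $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$ of the random function. Let $K\colon L^2(m')\to L^2(m)$ be the integral operator with kernel
\[
K(g,a)=\varphi(g^{-1}a)=\langle\pi(a)\xi,\pi(g)\xi\rangle .
\]
It is a product of two operators of Hilbert--Schmidt norm one, so its trace norm $\|K\|_{S_1}$ is at most one. The projection onto $\C\xi$ is dominated by the identity. Hence $0\le KK^*\le L$, where $L$ is the operator on $L^2(m)$ with kernel
\[
L(g,g')=\sum_am'(a)\langle\pi(g^{-1}a)\xi,\pi(g'^{-1}a)\xi\rangle=\sum_am'(a)\,\varphi\big((g'g^{-1})^a\big).
\]
By H\"older's inequality for the Schatten norms,
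\begin{equation}\label{eq:holder}
\sum_{g,a}m(g)m'(a)|\varphi(g^{-1}a)|^2=\|K\|_{S_2}^2\le\|K\|_{S_1}^{2/3}\|K\|_{S_4}^{4/3}\le\|L\|_{S_2}^{2/3}.
\end{equation}
Since $\Ex\varphi=\delta_e$, finitely supported scalars $(c_h)$ satisfy
\[
\Ex\Big|\sum_hc_h\varphi(h)\Big|^2\le\Ex\Big\|\sum_hc_h\pi(h)\xi\Big\|^2=\sum_h|c_h|^2 .
\]
Apply this to the law of $(g'g^{-1})^a$ for fixed $g,g'$, and average over $g,g'$. We obtain $\Ex\|L\|_{S_2}^2\le\kappa(m,m')$. The lemma follows from \eqref{eq:holder} and Jensen's inequality.
\end{proof}

From now on $\chi$ is an admissible character of $G$.

\begin{definition}
A subgroup $C\le G$ \emph{controls} $x\in M_\chi$ if there is a net $(m_\iota)$ in $\Prob(G)$ such that $u(m_\iota)\to x$ weakly and
\[
(m_\iota\times m_\iota)\{(a,a'):h^a=h^{a'}\}\longrightarrow0\qquad\text{for every }h\notin C .
\]
\end{definition}

\begin{lemma}\label{lem:cosets}
Suppose that $C$ controls $x$.
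\begin{enumerate}[label=(\alph*)]
\item\label{c:finite} Let $Ct_1,\dots,Ct_n$ be distinct cosets, and let $y_j$ lie in the closed convex hull of $\{u_g:g\in Ct_j\}$. Then $\|x^*\sum_{j=1}^ny_j\|_2\le n^{5/6}$.
\item\label{c:seq} If $u_{t_n}\to y$ weakly and $x^*y\neq0$, then the sequence $(t_n)$ meets only finitely many cosets $Ct$.
\end{enumerate}
\end{lemma}

\begin{proof}
Right translation of $m$ does not change $\kappa(m,m')$. So $\tau(u_h^*u(m)^*u(m'))\le\kappa(m,m')^{1/3}$ for every $h$. Since $u(m)^*u(m')$ is a convex combination of the $u_h$, we get
\[
\|u(m)^*u(m')\|_2^2\le\kappa(m,m')^{1/3}.
\]
Take $m=\frac1n\sum_j\mu_j$, where $\mu_j\in\Prob(G)$ is supported in $Ct_j$. Then $g'g^{-1}\in C$ with probability $1/n$, so $\limsup_\iota\kappa(m,m_\iota)\le1/n$. Weak lower semicontinuity of the norm gives $\|x^*u(m)\|_2\le n^{-1/6}$, and \ref{c:finite} follows by approximation.

If \ref{c:seq} failed, we could assume that the cosets $Ct_n$ are distinct. Apply \ref{c:finite} to $t_{k+1},\dots,t_{k+n}$ and let $k\to\infty$. This gives $\|x^*y\|_2\le n^{-1/6}$ for all $n$, a contradiction.
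\end{proof}

We apply this lemma to subgroups and to sequences.

\begin{lemma}\label{lem:subgroup}
For a subgroup $D\le G$, the subgroup $\{h\in G:h^D\text{ is finite}\}$ controls $P_D$.
\end{lemma}

\begin{proof}
Let $D$ act on the right on $L^2(M_\chi)\oplus\ell^2(G)$ by $(y,\delta_h)\cdot a=(yu_a,\delta_{h^a})$. By the mean ergodic theorem, the projection onto the invariant vectors is the strong limit of the averages over a net $m_\iota\in\Prob(D)$. Then $u(m_\iota)\to P_D$. If $h^D$ is infinite, then $\|\sum_am_\iota(a)\delta_{h^a}\|^2\to0$, and this squared norm is the probability in the definition.
\end{proof}

\begin{lemma}\label{lem:sequence}
Let $G$ be countable, and let $(s_n)$ be a sequence in $G$ on which $\chi$ takes a constant nonzero value. After passing to a subsequence, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The unitaries $u_{s_n}$ converge weakly to some $x\ne0$, and $\lim_i\lim_j\chi(s_is_j^{-1})=\|x\|_2^2$.
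\item For each $h\in G$, the sequence $(h^{s_n})_n$ is eventually constant or eventually injective.
\item The subgroup $C=\{h:(h^{s_n})_n\text{ is eventually constant}\}$ controls $x$.
\item $s_is_j^{-1}\in C$ for all $i,j$.
\end{enumerate}
Moreover, $h\in C$ if and only if $h$ commutes with $s_is_j^{-1}$ for all large $i,j$. Passing to a further subsequence changes neither $x$ nor $C$.
\end{lemma}

\begin{proof}
Weak compactness and a diagonal argument give (a) and (b); note that $\tau(x)\neq0$. For (c), use the measures $\frac1k\sum_{n=k+1}^{2k}\delta_{s_n}$. Since $x^*x\ne0$, Lemma~\ref{lem:cosets}\ref{c:seq} shows that a subsequence lies in a single coset of $C$, which is (d). The last assertions follow from the definitions and (b).
\end{proof}

\subsection{Projections fixed by infinite subgroups}
Let $\cK$ be the class of all pairs $(G,\chi)$ in which $G$ satisfies \eqref{star} and $\chi$ is an admissible character. This class is closed under ultraproducts. Indeed, \eqref{star} is expressed by first order sentences, and $\kappa(m,m')$ is determined by the truth of finitely many equations. Define
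\[
\beta=\sup\{\tau(P_D):(G,\chi)\in\cK,\ D\le G\text{ is an infinite subgroup}\}\in[0,1].
\]
We show first that a counterexample to Theorem~\ref{thm:rigidity} forces $\beta>0$, and then that $\beta=0$. Both arguments use the next lemma.

\begin{lemma}\label{lem:affine}
Let $(G,\chi)\in\cK$, and let $\cF$ be a downward directed family of subgroups of $G$. Put $C=\bigcup_{A\in\cF}C_G(A)$. Let $E$ be the trace preserving conditional expectation of $M_\chi$ onto
\[
M_\cF=\Big(\bigcup_{A\in\cF}\{u_a:a\in A\}'\cap M_\chi\Big)''.
\]
Let $y\in G$. Suppose that $y^A$ is infinite for every $A\in\cF$, and that $A_0\cup A_0^y\subseteq C$ for some $A_0\in\cF$. Then $\tau\big(r(E(u_y))\big)\le\beta$.
\end{lemma}

\begin{proof}
Put $f=E(u_y)$ and $r=r(f)$. The set $C$ is a subgroup, and $u_c\in M_\cF$ for $c\in C$. For $a\in A_0$, both $a$ and $[y,a]=(a^{-1})^ya$ lie in $C$, so
\[
f^a=E(u_{y^a})=E(u_yu_{[y,a]})=fu_{[y,a]}.
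\]
Given $\varepsilon>0$, there is $A\in\cF$ with $A\subseteq A_0$ such that $f$ is within $\varepsilon$ in $\|\cdot\|_2$ of an element commuting with all $u_a$, $a\in A$. Then $\|fu_{[y,a]}-f\|_2\le2\varepsilon$ for $a\in A$, and $[y,a]$ takes infinitely many values. Hence there are distinct $c_1,c_2,\dots\in G$ with $\|f(u_{c_n}-1)\|_2\to0$. As $r$ lies in the $\|\cdot\|_2$-closure of $M_\chi f$, we also have $\|r(u_{c_n}-1)\|_2\to0$.

In the ultrapower of $(G,\chi)$, the elements $d_j=(c_{n+j})_n$ are distinct, so they generate an infinite subgroup $D$. Let $m\in\Prob(D)$. Write the points of its support as words in the $d_j$, and let $m_n\in\Prob(G)$ be obtained by substituting $c_{n+j}$ for $d_j$. The function $g\mapsto\|r(u_g-1)\|_2$ is symmetric and subadditive, so $\|ru(m_n)-r\|_2\to0$. Therefore
\[
\|u(m)\|_2^2=\lim_\omega\|u(m_n)\|_2^2\ge\tau(r).
\]
By \eqref{eq:PD}, $\tau(r)\le\tau(P_D)\le\beta$.
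\end{proof}

\begin{prop}\label{prop:positive}
If there is $(G,\chi)\in\cK$ with $G$ countable and $\chi\ne\delta_e$, then $\beta>0$.
\end{prop}

\begin{proof}
Choose $z\neq e$ with $\chi(z)\ne0$. By \eqref{star}, there are $s_n\in T(z)$ such that the elements $z^{s_n}$ are distinct. Since $\chi(s_n)=\chi(z)$, we may apply Lemma~\ref{lem:sequence} and obtain $x$ and $C$. Note that $z\notin C$.

We claim that there is $y\notin C$ such that $\chi(y)\ne0$ and the sequence $(s_n^y)_n$ meets only finitely many cosets $Ct$. If $y=z$ does not have this property, pass to a subsequence along which the elements $t_n=s_n^z$ lie in distinct cosets $Ct_n$. Put $h=xx^*$. We may also assume that $h^{t_n}$ converges weakly to some $h'$, and then $\tau(h')=\tau(h)>0$. For $y=t_it_j^{-1}$ we have
\[
\lim_i\lim_j\chi(y)=\|x\|_2^2>0,\qquad
\lim_i\lim_j\tau(hh^y)=\lim_i\lim_j\tau(h^{t_j}h^{t_i})=\|h'\|_2^2>0 .
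\]
Fix $i\ne j$ for which both $\chi(y)$ and $\tau(hh^y)$ are positive. Then $y\notin C$. Moreover, $u_{s_n^y}\to x^y$ weakly and $\|x^*x^y\|_2^2=\tau(hh^y)>0$. Lemma~\ref{lem:cosets}\ref{c:seq} now proves the claim.

Pass to a subsequence for which all $s_n^y$ lie in one coset $Ct$. Let $\cF$ consist of the groups $A_k=\langle s_is_j^{-1}:i,j\ge k\rangle$. Then $\bigcup_kC_G(A_k)=C$ and $A_1\cup A_1^y\subseteq C$. Since $y\notin C$, the sequence $(y^{s_n})_n$ is eventually injective, so each $y^{A_k}$ is infinite. Thus Lemma~\ref{lem:affine} applies, and \eqref{eq:support} gives $\beta\ge|\tau(E(u_y))|=|\chi(y)|>0$.
\end{proof}

\begin{prop}\label{prop:zero}
We have $\beta=0$.
\end{prop}

\begin{proof}
Suppose that $\beta>0$. Choose $(G_n,\chi_n)\in\cK$ and infinite subgroups $D_n\le G_n$ with $\tau(P_{D_n})\to\beta$. In the ultraproduct $(G,\chi)$, the infinite subgroup $D=\prod_\omega D_n$ satisfies $\tau(P_D)=\beta$, by \eqref{eq:PD}. We work with this pair $(G,\chi)$.

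For a projection $p\in M_\chi$, let $V_p$ be the subgroup $\{g:u_gp=p\}$. Let $\cP$ be the set of projections $p$ of trace $\beta$ for which $V_p$ is infinite. It is nonempty and conjugation invariant, and $V_{p^g}=V_p^g$. For $p\in\cP$, define the subgroups
\[
C_p=\{g\in G:g^{V_p}\text{ is finite}\},\qquad F_p=V_p\cap C_p .
\]
Maximality of $\beta$ has the following consequences for $p,q\in\cP$.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} Every infinite subgroup $W\le V_p$ has $P_W=p$. In particular $C_p$ controls $p$, by Lemma~\ref{lem:subgroup}.
\item\label{B} If $V_p\cap V_q$ is infinite, then $p=q$.
\item\label{C} If $g\in C_p$, then $p^g=p$. Hence $g$ normalizes $V_p$ and $F_p$.
\end{enumerate}
Indeed, \ref{A} holds because $P_W\ge p$, and it implies \ref{B}. For \ref{C}, apply \ref{A} to the centralizer of $g$ in $V_p$.

\medskip
\noindent\emph{Step 1. For all $p,q\in\cP$, the subgroup $V_q\cap C_p$ has finite index in $V_q$.}

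Suppose that $z_1,z_2,\ldots\in V_q$ lie in distinct cosets $C_pz_n$. We may assume that $u_{z_n}\to x$ and $p^{z_n}\to h$ weakly. Then $xq=q$ and $\tau(h)=\beta$, while Lemma~\ref{lem:cosets}\ref{c:seq} gives $px=0$. Thus $pq=pxq=0$. This already proves Step~1 for every pair of projections in $\cP$ with nonzero product.

In the remaining case, the elements $y=z_iz_j^{-1}$ satisfy
\begin{align*}
\lim_i\lim_j\tau\big(u_y(1-p)\big)&=\tau\big((1-p)xx^*\big)=\|x\|_2^2\ge\beta,\\
\lim_i\lim_j\tau(pp^y)&=\|h\|_2^2\ge\beta^2 .
\end{align*}
So we can fix $i\ne j$ such that
\begin{equation}\label{eq:excess}
pp^y\ne0\qquad\text{and}\qquad\big|\tau(u_y(1-p))\big|+\tau(pp^y)>\beta .
\end{equation}
Let $\cF$ be the family of finite index subgroups of $V_p$, so that $\bigcup_{A\in\cF}C_G(A)=C_p$. As $y\notin C_p$, each $y^A$ is infinite. By the case already proved, applied to $(p,p)$ and to $(p,p^y)$, the subgroup
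\[
A_0=\{a\in V_p:a\in C_p\text{ and }a^y\in C_p\}
\]
belongs to $\cF$. Lemma~\ref{lem:affine} shows that $f=E(u_y)$ satisfies $\tau(r(f))\le\beta$.

The projection $p$ belongs to $M_\cF$. It is central there, because $p=P_A\in\{u_a:a\in A\}''$ for every $A\in\cF$. The element $pu_yp$ commutes with $u_a$ for all $a\in V_p$, so it also belongs to $M_\cF$. Hence
\[
fp=pfp=pu_yp,\qquad \|fp\|_2^2=\tau(pp^y),\qquad\tau(f(1-p))=\tau(u_y(1-p)).
\]
By \eqref{eq:support} and \eqref{eq:excess},
\[
\tau(r(f))=\tau(r(fp))+\tau\big(r(f(1-p))\big)>\beta .
\]
This contradiction completes Step~1.

\medskip
\noindent\emph{Step 2. Let $p,p',q\in\cP$ and $x\in V_p\setminus C_q$.}
\begin{enumerate}[label=(\roman*)]
\item\label{i} \emph{If $V_{p'}$ meets $C_qx$ or $xC_q$, then $p'=p$.}
\item\label{ii} \emph{If $q^x=q$, then $q=p$.}
\end{enumerate}

For \ref{i}, taking inverses reduces us to the case $x'=cx\in V_{p'}$ with $c\in C_q$. By Step~1, the subgroup $W=V_q\cap C_p\cap C_{p'}\cap C_G(c)$ has finite index in $V_q$. For $b\in W$ we have $[x,b]=[x',b]$, and this element lies in $V_p\cap V_{p'}$ by \ref{C}. It takes infinitely many values, since $x\notin C_q$. Now apply \ref{B}.

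For \ref{ii}, let $b\in V_q\cap C_p$. Then $[x,b]=x^{-1}x^b\in V_p$ and $[x,b]=(b^{-1})^xb\in V_q$. Again there are infinitely many values, and \ref{B} applies.

\medskip
Let $N=\bigcap_{q\in\cP}C_q$. This is a normal subgroup of $G$, and by \ref{C} it normalizes every $V_q$.

\medskip
\noindent\emph{Step 3. There is $p\in\cP$ with $N\cap F_p\ne\{e\}$.}

Suppose not. Write $p\to q$ if $F_p\not\subseteq C_q$; this implies $p\ne q$. We construct $q_1,q_2,\ldots\in\cP$ with $q_i\to q_j$ whenever $i<j$. Choose $q_1$ arbitrarily. Given $q_1,\dots,q_n$, choose $x_i\in F_{q_i}\setminus C_{q_n}$ for $i<n$. By Step~1 there is
\[
b\in F_{q_n}\cap C_{q_1}\cap\dots\cap C_{q_{n-1}},\qquad b\neq e.
\]
By our assumption $b\notin N$, so $b\notin C_{q_{n+1}}$ for some $q_{n+1}\in\cP$. Thus $q_n\to q_{n+1}$. For $i<n$, the commutator $[x_i,b]=(b^{x_i})^{-1}b$ belongs to $F_{q_i}$, by \ref{C}. Suppose that it belongs to $C_{q_{n+1}}$. Then $bC_{q_{n+1}}$ contains $b^{x_i}\in V_{q_n^{x_i}}$, so $q_n^{x_i}=q_n$ by \ref{i}. Now \ref{ii} gives $q_i=q_n$, which is false. Hence $q_i\to q_{n+1}$, and the construction continues.

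Fix $n$, and choose $w_i\in F_{q_i}\setminus C_{q_{n+1}}$ for $i\le n$. The projections $q_i$ are distinct, so the cosets $C_{q_{n+1}}w_i$ are distinct by \ref{i}. The group $W_i=V_{q_i}\cap C_{q_{n+1}}$ is infinite by Step~1. Hence $q_i=P_{W_i}u_{w_i}$ lies in the closed convex hull of $\{u_g:g\in C_{q_{n+1}}w_i\}$. Lemma~\ref{lem:cosets}\ref{c:finite} gives $\sum_{i\le n}\tau(q_{n+1}q_i)\le n^{5/6}$. Consequently, for every $k$,
\[
(k\beta)^2\le\Big\|\sum_{i=1}^kq_i\Big\|_2^2\le k+2k^{11/6}.
\]
This is false for large $k$, and Step~3 follows.

\medskip
\noindent\emph{Step 4. Conclusion.}

Take $z\in N\cap F_p$ with $z\ne e$. The set $z^{V_p}$ is finite, and $z^{T(z)}$ is infinite by \eqref{star}. So there is $d\in T(z)\setminus V_p$ with $y=[z,d]\ne e$. Since $d$ is conjugate to $z$ or $z^{-1}$, it lies in $N\cap V_q$ for some $q\in\cP$, and $q\ne p$. As $N$ normalizes $V_p$ and $V_q$,
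\[
y=z^{-1}z^d=(d^{-1})^zd\in N\cap V_p\cap V_q .
\]
Then $T(y)\subseteq N$, so $y^{T(y)}\subseteq V_p\cap V_q$. This set is finite by \ref{B}, which contradicts \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $\chi=\Ex|\varphi|^2$. By Lemmas~\ref{lem:star} and~\ref{lem:admissible}, $(\G,\chi)\in\cK$. Propositions~\ref{prop:positive} and~\ref{prop:zero} give $\chi=\delta_e$, so $\varphi=\delta_e$ almost surely.
\end{proof}

\begin{remark}\label{rem:AB}
It is not enough to assume that $\G$ is icc. Let $A$ be a nontrivial abelian normal subgroup of an icc group, for instance $\Z^2\le\Z^2\rtimes SL_2(\Z)$. A Haar random element of $\widehat A$, extended by zero to $\G$, is an invariant random positive definite function. Its mean is $\delta_e$, and it is never equal to $\delta_e$.
\end{remark}

\section{Structure of Intermediate Algebras}\label{sec:structure}

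We now pass from equivariant completely positive maps to random positive definite functions. Let $\G$ act on a tracial von Neumann algebra $B$ preserving the trace, and let $M=B\rtimes\G$. Let $R$ be a normal subgroup and $Q=\G/R$. For a linear map $\Phi$ with values in $M$ and a coset $\gamma\in Q$, let $\Phi_\gamma(a)$ be the orthogonal projection of $\Phi(a)$ onto $\bigoplus_{g\in\gamma}L^2(B)\lambda_g$.

\begin{prop}\label{prop:random}
Let $A$ be a commutative unital $\G$-$C^*$-algebra, and let $\Phi\colon A\to M$ be an equivariant u.c.p.\ map. There is an invariant random positive definite function $\varphi$ on $Q$ with $\Ex\varphi=\delta_e$ such that, for each $\gamma\in Q$,
\[
\varphi(\gamma)=0\text{ almost surely}\iff\Phi_\gamma=0 .
\]
In particular, if $Q$ satisfies condition \eqref{m:dis} of Theorem~\ref{thm:main}, then $\Phi(A)\subseteq B\rtimes R$.
\end{prop}

\begin{proof}
Let $\Delta\colon M\to M\mathbin{\overline\otimes}L(Q)$ be the trace preserving $*$-homomorphism with $\Delta(b\lambda_g)=b\lambda_g\otimes\lambda_{gR}$. On $L^2(M)\otimes\ell^2(Q)$, consider left multiplication by $\Delta(\Phi(a))$, and right multiplication by $\Phi(a)$ on the first factor. These are two u.c.p.\ maps on $A$ with commuting ranges, so together they define a u.c.p.\ map on $A\otimes A$. Compressing to $\C1\otimes\ell^2(Q)$ gives a u.c.p.\ map
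\[
\Psi\colon A\otimes A\to L(Q),\qquad\Psi(a\otimes a')=(\tau\otimes\id)\big(\Delta(\Phi(a))(\Phi(a')\otimes1)\big).
\]
It intertwines the diagonal action of $g\in\G$ with $\operatorname{Ad}\lambda_{gR}$.

Write $A\otimes A=C(Z)$, and define Radon measures on $Z$ by $\nu_\gamma(f)=\tau(\Psi(f)\lambda_\gamma^*)$. Then $\nu=\nu_e$ is an invariant probability measure. For $f\ge0$, the function $\gamma\mapsto\nu_\gamma(f)$ is positive definite, and in particular $|\nu_\gamma(f)|\le\nu(f)$. So $\nu_\gamma$ has a bounded density $z\mapsto\varphi_z(\gamma)$ with respect to $\nu$. Since $Q$ is countable, $\varphi_z$ is positive definite with $\varphi_z(e)=1$ for almost every $z$. Equivariance of $\Psi$ gives $\varphi_{gz}(g\gamma g^{-1})=\varphi_z(\gamma)$ almost everywhere, so the law of $\varphi$ is conjugation invariant. Its mean is $\nu_\gamma(1)=\delta_e(\gamma)$. Finally,
\[
\nu_\gamma(a\otimes a')=\tau(\Phi_\gamma(a)\Phi(a')),\qquad\nu_\gamma(a\otimes a^*)=\|\Phi_\gamma(a)\|_2^2 ,
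\]
so $\nu_\gamma=0$ if and only if $\Phi_\gamma=0$.
\end{proof}

The next lemma reduces type~I coefficients to commutative ones.

\begin{lemma}\label{lem:typeI}
If $B$ is tracial of type~I with separable predual, then there are a commutative unital $\G$-$C^*$-algebra $A$ and an equivariant u.c.p.\ map $\Theta\colon A\to B$ with weakly dense range.
\end{lemma}

\begin{proof}
The homogeneous summands of $B$ are invariant. By taking products we may therefore assume that $B=L^\infty(X,M_n)$. Let $S$ be the space of rank one projections in $M_n$, with its unitarily invariant probability measure. Put
\[
A=L^\infty(X\times S),\qquad\Theta(f)(x)=n\int_Sf(x,s)\,s\,ds .
\]
This map is u.c.p. It is surjective, because it is $L^\infty(X)$-linear and $S$ spans $M_n$. An automorphism of $B$ has the form $\alpha(b)(x)=w(x)b(T^{-1}x)w(x)^*$, with $T$ a nonsingular transformation and $w$ unitary valued. Here $T$ is unique and $w$ is unique up to scalars, almost everywhere. Let $\alpha$ act on $A$ by $\alpha(f)(x,s)=f(T^{-1}x,w(x)^*sw(x))$. This defines an action of $\operatorname{Aut}(B)$ on $A$ for which $\Theta$ is equivariant.
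\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Put $R=R(\G)$. By Theorem~\ref{thm:rigidity}, the group $\G/R$ satisfies \eqref{m:dis}. Let $E_P$ be the trace preserving conditional expectation onto $P$. Apply Proposition~\ref{prop:random} to $E_P\circ\Theta$, with $\Theta$ as in Lemma~\ref{lem:typeI}. Since $E_P$ is normal, we obtain $E_P(B)\subseteq P\cap(B\rtimes R)$. The elements $E_P(b\lambda_g)=E_P(b)\lambda_g$ span a weakly dense subspace of $P$, and the theorem follows.
\end{proof}

For the converse directions of Theorem~\ref{thm:main} we need two sources of non-split algebras. Related examples appear in \cite{AGG2,CF}.

\begin{lemma}\label{lem:FCexample}
Let $N$ be a nontrivial normal FC-subgroup of $\G$, and let $X=\T^{\G/N}$ with Haar measure and the shift action. There are a $C^*$-algebra $C^*_r(\G)\subseteq C\subseteq C(X)\rtimes_r\G$, which is the range of a conditional expectation, and a von Neumann algebra $L(\G)\subseteq P\subseteq L^\infty(X)\rtimes\G$, neither of which is invariant under $\E$.
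\end{lemma}

\begin{proof}
The sum over a nontrivial conjugacy class of $N$ is central in $C^*_r(N)$. So the center of $C^*_r(N)$ contains a nonscalar unitary $w$. For $\gamma=gN$, put $w_\gamma=\lambda_gw\lambda_g^*$. This is a well defined central unitary of $C^*_r(N)$, and it commutes with $C(X)$ because $N$ acts trivially on $X$. Let $x_\gamma\in C(X)$ be the coordinate functions, and set
\[
\theta(x_\gamma)=x_\gamma^*w_\gamma,\qquad\theta(\lambda_g)=\lambda_g .
\]
The unitaries $x_\gamma^*w_\gamma$ commute with each other, and the $\operatorname{Ad}\lambda_g$ permute them as they permute the $x_\gamma$. Hence $\theta$ extends to a $*$-homomorphism on the $*$-algebra generated by the $x_\gamma$ and the $\lambda_g$. For finitely supported $k\colon\G/N\to\Z$, we have $\theta(x^k\lambda_g)=x^{-k}w^k\lambda_g$ in multi-index notation. Both $x^k\lambda_g$ and its image have trace zero unless $k=0$, so $\theta$ preserves the trace. It therefore extends to both crossed products, and $\theta^2=\id$.

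Let $C$ and $P$ be the fixed point algebras, with conditional expectations $\frac12(\id+\theta)$. They contain $x+x^*w$, where $x=x_N$. The element $\E(x+x^*w)=x+\tau(w)x^*$ is not fixed by $\theta$, because its image $x^*w+\tau(w)xw^*$ does not lie in $L^\infty(X)$.
\end{proof}

\begin{lemma}\label{lem:nonicc}
If $\G$ is not icc and $\G\curvearrowright X$ is a p.m.p.\ action on a nonatomic space, then some von Neumann algebra between $L(\G)$ and $M=L^\infty(X)\rtimes\G$ does not split.
\end{lemma}

\begin{proof}
Let $z\ne0,1$ be a central projection of $L(\G)$, and put $P=zMz+(1-z)L(\G)$. If $b\in P\cap L^\infty(X)$, then $b(1-z)\in L(\G)$, and applying $\E$ shows that $b$ is a scalar. Now let $b\in L^\infty(X)$ be a projection with $0<\tau(b)<\tau(z)$. Then
\[
\E(zbz)=\sum_g|\tau(z\lambda_g^*)|^2\alpha_g(b)\ge\tau(z)^2b ,
\]
while $\tau(\E(zbz))=\tau(z)\tau(b)<\tau(z)^2$. So $\E(zbz)$ is not a scalar, and hence it is not in $P$.
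\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication \eqref{m:icc}$\Rightarrow$\eqref{m:dis} is Theorem~\ref{thm:rigidity}. The proof of Theorem~\ref{thm:radical}, with $R=\{e\}$, gives \eqref{m:dis}$\Rightarrow$\eqref{m:typeI}, and \eqref{m:free} is a special case of \eqref{m:typeI}.

\eqref{m:free}$\Rightarrow$\eqref{m:icc}. Lemma~\ref{lem:nonicc}, applied to the Bernoulli shift on $\T^\G$, shows that $\G$ is icc. So a nontrivial normal FC-subgroup $N$ would have infinite index, and the shift on $\T^{\G/N}\times\T^\G$ would be free and ergodic. Its crossed product contains the algebra $P$ of Lemma~\ref{lem:FCexample}, which is not invariant under $\E$.

\eqref{m:dis}$\Rightarrow$\eqref{m:cstar}. The invariant measure gives an embedding $C(X)\rtimes_r\G\subseteq L^\infty(X)\rtimes\G$. Let $E_C$ be a conditional expectation onto $C$. Proposition~\ref{prop:random}, applied to the restriction of $E_C$ to $C(X)$, shows that
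\[
E_C(C(X))\subseteq L^\infty(X)\cap(C(X)\rtimes_r\G)=C(X).
\]
Thus $E_C(C(X))=C\cap C(X)=C(Y)$ for a factor $Y$. The elements $E_C(f\lambda_g)=E_C(f)\lambda_g$ span a dense subspace of $C$, so $C=C(Y)\rtimes_r\G$.

\eqref{m:cstar}$\Rightarrow$\eqref{m:icc}. This follows from Lemma~\ref{lem:FCexample}.

\eqref{m:dis}$\Rightarrow$\eqref{m:irs}. Let $\eta$ be an invariant random subgroup, that is, a conjugation invariant probability measure on the space $\operatorname{Sub}(\G)$ of subgroups. Put $B=L^\infty(\operatorname{Sub}(\G),\eta)$, and let $e_g\in B$ be the indicator of $\{H:g\in H\}$. Since $g$ fixes each point of this set, $B$ and the elements $e_g\lambda_g$ generate a copy of $\int^\oplus L(H)\,d\eta(H)$ inside $B\rtimes\G$. This subalgebra is $\G$-invariant. By Proposition~\ref{prop:random}, applied to the inclusion of its center, that center is contained in $B$. So $L(H)$ is almost surely a factor, which means that $H$ is icc.

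\eqref{m:irs}$\Rightarrow$\eqref{m:icc}. Apply \eqref{m:irs} to the point mass at a normal subgroup.
\end{proof}

\section{Examples}\label{sec:examples}

We first list groups to which Theorem~\ref{thm:main} applies, and then return to inclusions with a nontrivial base algebra.

\begin{example}
The following countably infinite groups are normally icc.
\begin{enumerate}
\item Groups with trivial amenable radical, since FC-groups are amenable. These include all $C^*$-simple groups.
\item Infinite simple groups, amenable or not. Such a group is nonabelian and has no proper subgroup of finite index, so it is not an FC-group.
\item Groups in which every nontrivial normal subgroup contains an infinite simple group, such as the finitary symmetric group $S_\infty$.
\item Finitely generated just infinite groups that are not virtually abelian, such as the first Grigorchuk group. A nontrivial normal FC-subgroup would be finitely generated and of finite index, and a finitely generated FC-group is virtually abelian.
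\end{enumerate}
\end{example}

Let $\G\curvearrowright(Y,\eta)$ be a nonsingular action on a standard probability space. An extension $(X,\mu)\to(Y,\eta)$, with $X$ standard, is \emph{relatively measure preserving} if the disintegration $\mu=\int\mu_y\,d\eta(y)$ satisfies $g\mu_y=\mu_{gy}$ almost everywhere. When the stabilizers are trivial, the next result is a case of Suzuki's theorem \cite{Suz}.

\begin{cor}\label{cor:relative}
Let $X\to Y$ be a relatively measure preserving extension, and suppose that the stabilizer $\G_y$ is normally icc for almost every $y\in Y$. Then every von Neumann algebra
\[
L^\infty(Y)\rtimes\G\subseteq P\subseteq L^\infty(X)\rtimes\G
\]
equals $(P\cap L^\infty(X))\rtimes\G$.
\end{cor}

\begin{proof}
Put $A=L^\infty(Y)$, $B=L^\infty(X)$ and $M=B\rtimes\G$. An element of $M$ commutes with $A$ exactly when, for each $g$, its $g$-th Fourier coefficient is supported over $\{y:gy=y\}$. Hence
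\[
A'\cap M=\int_Y^\oplus L^\infty(X,\mu_y)\rtimes\G_y\,d\eta(y),
\]
and on this algebra $\E$ is the direct integral of the canonical expectations. The subalgebra $A'\cap P$ contains $A$ and the elements $1_{\{gy=y\}}\lambda_g$. So it is a direct integral of algebras $P_y\supseteq L(\G_y)$. Almost every $P_y$ splits by Theorem~\ref{thm:radical}, and therefore $\E(A'\cap P)\subseteq P$.

Let $x\in P$. By the Markov--Kakutani theorem, the weakly closed convex hull of the conjugates of $x$ by unitaries of $A$ contains some $x'\in A'\cap P$. Then $\E(x)=\E(x')\in P$. Applying this to $x\lambda_g^*$, we see that all Fourier coefficients of $x$ lie in $B_0=P\cap B$. The $\mu$-preserving expectation $B\to B_0$ is equivariant, since the extension is relatively measure preserving and $A\subseteq B_0$. It extends to an expectation $M\to B_0\rtimes\G$ acting coefficientwise, and this expectation fixes $x$.
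\end{proof}

Proposition~\ref{prop:random} also shows that the group unitaries determine the commutative coefficient algebra.

\begin{cor}
Let $\G$ be normally icc, and let $\G\curvearrowright X$ and $\G\curvearrowright Y$ be p.m.p.\ actions. Then $L^\infty(X)$ contains every abelian von Neumann subalgebra of $L^\infty(X)\rtimes\G$ that is normalized by the $\lambda_g$. In particular, an isomorphism $L^\infty(X)\rtimes\G\to L^\infty(Y)\rtimes\G$ which fixes each $\lambda_g$ carries $L^\infty(X)$ onto $L^\infty(Y)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:rigidity} and Proposition~\ref{prop:random} to the inclusion of the subalgebra.
\end{proof}

\begin{example}\label{ex:flip}
Some restriction on the coefficients is necessary. Let $\G\neq\{e\}$ act on $B=L(\G)$ by conjugation. Then $B\rtimes\G\cong L(\G)\mathbin{\overline\otimes}L(\G)$, where $B$ becomes the first factor and the group unitaries become $\lambda_g\otimes\lambda_g$. The fixed point algebra of the flip is an intermediate algebra. For $g\ne e$, it contains $\lambda_g\otimes1+1\otimes\lambda_g$ but not its expectation $\lambda_g\otimes1$, so it does not split. For $\G=S_\infty$, the group is normally icc and $B$ is hyperfinite.
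\end{example}

\section{Mixing Actions}\label{sec:mixing}

In this section we prove Theorem~\ref{thm:mixing}. It applies, for instance, to the Bernoulli shifts of $\Z^2\rtimes SL_2(\Z)$ and of the lamplighter group, neither of which is normally icc. We show that mixing kills the Fourier coefficients at elements with infinite centralizer, and then use Lemma~\ref{lem:sequence} to see that this suffices.

\begin{lemma}\label{lem:mixing}
Let $\G$ be an infinite icc group, let $\G\curvearrowright(X,\mu)$ be mixing, and put $B=L^\infty(X)$. Let $\Phi\colon B\to B\rtimes\G$ be an equivariant, trace preserving u.c.p.\ map. If $g\neq e$ has infinite centralizer, then $\Phi_g=0$.
\end{lemma}

\begin{proof}
Write $B\otimes_{\min}B=C(Z)$, and regard $\mu\otimes\mu$ as a Radon measure on $Z$. By mixing, it is ergodic for the diagonal action of every infinite subgroup of $\G$. There is a u.c.p.\ map $\Lambda$ from $C(Z)$ to the operators on $L^2(B\rtimes\G)$ given by $\Lambda(a\otimes b)\xi=\Phi(a)\xi b$. For $h\in\G$, define a measure by $\sigma_h(f)=\langle\Lambda(f)1,\lambda_h\rangle$, so that
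\[
\sigma_h(a\otimes b)=\tau(\lambda_h^*\Phi(a)b).
\]
It suffices to prove that $\sigma_g=0$. The diagonal action of $t\in\G$ carries $\sigma_h$ to $\sigma_{tht^{-1}}$. Also, $\langle\Lambda(\cdot)\lambda_h,\lambda_h\rangle=\sigma_e\circ(\id\otimes\alpha_h)$. Positivity of $\Lambda$ therefore gives
\begin{equation}\label{eq:CS}
|\sigma_h|\le\sigma_e^{1/2}\big(\sigma_e\circ(\id\otimes\alpha_h)\big)^{1/2},
\end{equation}
in the sense of densities with respect to a common dominating measure.

Let $\sigma_h=k_h\cdot(\mu\otimes\mu)+\rho_h$ be the Lebesgue decomposition, and put $\rho=\rho_e$. The invariant function $k_e$ is constant, and both marginals of $\sigma_e$ are $\mu$. So both marginals of $\rho$ equal $c\mu$ for some $c\in[0,1]$. Let $(b_i)$ be a finite partition of unity by projections in $B$. Taking singular parts in \eqref{eq:CS}, we obtain
\[
\|\rho_h\|\le\sum_{i,j}\rho(b_i\otimes b_j)^{1/2}\rho(b_i\otimes\alpha_h(b_j))^{1/2}.
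\]
The functional $\rho(b_i\otimes\cdot\,)$ is dominated by $\mu$. Hence, by mixing, $\rho(b_i\otimes\alpha_h(b_j))\to c\,\mu(b_i)\mu(b_j)$ as $h\to\infty$. The norm $\|\rho_h\|$ is constant on the infinite conjugacy class of $g$, so
\[
\|\rho_g\|\le\sum_{i,j}\rho(b_i\otimes b_j)^{1/2}\big(\mu(b_i)\mu(b_j)\big)^{1/2}.
\]
Since $\rho\perp\mu\otimes\mu$, for each $\varepsilon>0$ there is a clopen set $U\subseteq Z$ with $\rho(U)<\varepsilon$ and $(\mu\otimes\mu)(Z\setminus U)<\varepsilon$. Choose $(b_i)$ so that $1_U$ is a sum of some of the $b_i\otimes b_j$. The last sum is then at most $2\sqrt\varepsilon$, so $\rho_g=0$.

Finally, $k_g$ is invariant under the infinite centralizer of $g$, and hence constant. Its value is $\sigma_g(1)=\tau(\lambda_g^*)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
If $\G$ is not icc, apply Lemma~\ref{lem:nonicc}. Suppose that $\G$ is icc. Let $P$ be an intermediate algebra, and let $\Phi$ be the restriction of the trace preserving expectation $E_P$ to $B=L^\infty(X)$. By Proposition~\ref{prop:random} with $R=\{e\}$ and Lemma~\ref{lem:admissible}, there is an admissible character $\chi\ge0$ of $\G$ such that $\chi(g)>0$ exactly when $\Phi_g\ne0$.

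Assume that $\chi(g)>0$ for some $g\ne e$, and apply Lemma~\ref{lem:sequence} to a sequence $(s_n)$ of distinct conjugates of $g$. We obtain $i\ne j$ such that $h=s_is_j^{-1}$ satisfies $\chi(h)>0$ and commutes with $s_ks_l^{-1}$ for all large $k,l$. Thus $h\neq e$ has infinite centralizer and $\Phi_h\ne0$, contrary to Lemma~\ref{lem:mixing}. Hence $E_P(B)\subseteq B$, and $P=(P\cap B)\rtimes\G$ as in the proof of Theorem~\ref{thm:radical}.
\end{proof}

\end{document}
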